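\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of Linear Burning Rate Enhancement\\ by Percolating Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Constantin, Kiselev, Oberman and Ryzhik proved that the bulk burning rate of a
KPP reaction grows at least linearly with the amplitude of a percolating flow.
Their bound holds after an explicit finite time, for arbitrary front-like data,
and without periodicity of the flow. We give a short proof of the full theorem.
It consists of multiplying the equation by one quadratic polynomial in the
temperature and completing a square. The constants are explicit, the reaction
need not be concave, and only one of the original bounds on the metric of the
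streamline coordinates is used.
\end{abstract}

\section{Introduction}

A flow that carries burned gas forward in one part of a channel, and fresh gas
backward in another, lengthens the flame and makes the mixture burn faster. A
basic problem is to quantify this gain in terms of the flow alone, when the
flame has no definite shape or speed.

The standard model is the equation
\begin{equation}\label{pde}
T_t+u\cdot\nabla T=\kappa\Delta T+\frac{v_0^2}{4\kappa}f(T)
\end{equation}
for a temperature $0\le T\le1$ in the strip $\Omega=\R\times[0,H]$. Here
$\kappa$ is the diffusivity, $v_0$ the laminar speed, and $l=\kappa/v_0$ the
laminar front width. Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR}
measured the progress of the reaction by the bulk burning rate and its time
average,
\[
V(t)=\frac1H\int_\Omega T_t\,dxdy,\qquad
\langle V\rangle_\tau=\frac1\tau\int_0^\tau V(t)\,dt .
\]
Their main result \cite[Theorem 6]{CKOR} concerns percolating flows, in which
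tubes of streamlines run between the two ends of the strip. It bounds
$\langle V\rangle_\tau$ from below by a weighted sum of the fluxes through the
tubes, as soon as $\tau$ exceeds a time that does not depend on the amplitude
of the flow or on the initial data. The proof averages the equation repeatedly
across the tubes and in time, treats separately the cross-sections with large
and with small gradient, and compares different tubes by a measure matching
argument along staircase paths. The purpose of this paper is to replace all of
this by one energy estimate.

Later work has concentrated on front speeds. Kiselev and Ryzhik \cite{KR}
adapted the averaging method to general reactions, including those of ignition
type, and sharpened the dependence on the width of the tubes. They treat
solutions with $T_t\ge0$, and reach general data in the limit $t\to\infty$ for
shear and periodic flows. For periodic flows and KPP reactions, Berestycki,
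Hamel and Nadirashvili \cite{BHN} bounded the large amplitude limit of the
front speed from below by testing a linear eigenvalue problem against first
integrals of the flow. Heinze \cite{He} identified the limit for shear flows
and Zlato\v s \cite{Z1} for all periodic flows; see \cite{HZ,Z2} for other
reactions. These arguments rest on the theory of traveling or pulsating fronts,
and they do not yield the finite time, non-periodic statement of \cite{CKOR}.

We work under the following assumptions. The flow $u=(u_1,u_2)$ is steady and
satisfies
\begin{equation}\label{flow}
\nabla\cdot u=0,\qquad \int_0^Hu_1(x,y)\,dy=0,\qquad
\|u_1\|_\infty+\|\nabla u\|_\infty<\infty .
\end{equation}
Either $T_y=0$ and $u_2=0$ on the walls $y=0,H$, or the problem is periodic in
$y$. In the second case all functions on $\Omega$ are taken to be $H$-periodic
in $y$. The initial data $0\le T_0\le 1$ are front-like: for some
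$C_0,\lambda>0$,
\begin{equation}\label{data}
T_0\le C_0e^{-\lambda x},\qquad 1-T_0\le C_0e^{\lambda x}.
\end{equation}
The reaction $f\in C^1[0,1]$ satisfies, for some $a\in(0,1]$,
\begin{equation}\label{reaction}
f(0)=f(1)=0,\qquad f(T)\ge a\,T(1-T).
\end{equation}
The concave reactions with $f'(0)=1$ considered in \cite{CKOR} obey
(\ref{reaction}) with $a=2f(1/2)$, since concavity gives
$f(T)\ge2f(1/2)\min(T,1-T)$.

By a \emph{first integral} we mean a bounded Lipschitz function $w$ on $\Omega$
with $u\cdot\nabla w=0$ almost everywhere. Its \emph{flux}
\[
F(w)=\frac1H\int_0^Hw(x,y)\,u_1(x,y)\,dy
\]
does not depend on $x$ (see Section \ref{prelim}). All our bounds are special
cases of the next one.

\begin{thm}\label{general}
Let $w$ be a first integral such that, for some $L\ge0$ and $x_0\in\R$,
\begin{equation}\label{admissible}
|w|\le1,\qquad |\nabla w|\le\frac1l,\qquad
\left|\frac1H\int_{x_0}^x\!\int_0^Hw\,dy\,dx'\right|\le L
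\quad\text{for all }x .
\end{equation}
Put $\tau_0=\max\left[\kappa/v_0^2,\,(H+L)/v_0\right]$. Then for every $\tau>0$
\begin{equation}\label{bound}
\langle V\rangle_\tau\ge\frac{a}{180}\left(1+\frac{\tau_0}{\tau}\right)^{-2}F(w).
\end{equation}
In particular, $\langle V\rangle_\tau\ge aF(w)/720$ for $\tau\ge\tau_0$.
\end{thm}

Multiplying $u$ by $U>0$ leaves the first integrals unchanged and multiplies
$F(w)$ by $U$. Thus (\ref{bound}) is linear in the amplitude of the flow.

The proof multiplies (\ref{pde}) by
\begin{equation}\label{multiplier}
\varphi=1-2T+w\,T(1-T).
\end{equation}
The part $wT(1-T)$ turns the advection term into the flux $F(w)$. The errors it
creates are either quadratic in $\nabla T$ or carry the factor $T(1-T)$, which
the reaction controls. The part $1-2T$ supplies enough of $\int|\nabla T|^2$ to
absorb the gradients.

Several ingredients are borrowed. It was observed in \cite{CKOR} that the
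evolution of the integral of a concave function of $T$ controls
$\int|\nabla T|^2$. The idea of balancing forward against backward tubes, and
the weights of Section \ref{perc}, come from the same paper. The use of general
first integrals as test functions follows \cite{BHN,Z1}, and the tent weights
of Section \ref{shear} are those of \cite{KR}. Writing a function with zero
mean as a divergence is a familiar device in homogenization, and the squared
cutoff is that of Caccioppoli's inequality. What is new, as far as we know, is
the multiplier (\ref{multiplier}) and the resulting proof. Apart from calculus,
we use only the comparison principle and local parabolic regularity.

Section \ref{prelim} records two identities, and Section \ref{proof} proves
Theorem \ref{general}. In Section \ref{shear} we deduce the shear flow bounds
of \cite{CKOR}, and in Section \ref{perc} its main theorem. These two sections
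are independent of each other.

\section{Preliminaries}\label{prelim}

We first note the routine decay that justifies our integrations by parts. Since
$0\le f(T)\le\|f'\|_\infty T$, the comparison principle and (\ref{data}) give
\[
T\le C_0e^{-\lambda(x-ct)},\qquad 1-T\le C_0e^{\lambda(x+ct)},\qquad
c=\|u_1\|_\infty+\kappa\lambda+\frac{v_0^2\|f'\|_\infty}{4\kappa\lambda}.
\]
Apply the local $L^q$ and Schauder estimates \cite[Chapter IV]{LSU} to $T$ for
$x>0$ and to $1-T$ for $x<0$. Their constants grow at most polynomially in
$|x|$, because $|u|\le C(1+|x|)$. Hence $T_t$, $\nabla T$ and $\nabla^2T$ decay
exponentially in $|x|$, uniformly for $t$ in compact subsets of $(0,\infty)$.

Let $w$ be a first integral. Then $\nabla\cdot(wu)=0$. Apply the divergence
theorem on rectangles $[x',x'']\times[0,H]$, whose horizontal sides make no net
contribution under either boundary condition. Applied to $wu$, it shows that
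$F(w)$ is independent of $x$. Applied to $\Theta wu$, it gives
\begin{equation}\label{flux}
\int_\Omega w\,u\cdot\nabla\Theta\,dxdy=(\Theta_+-\Theta_-)\,HF(w)
\end{equation}
for every $C^1$ function $\Theta$ that has an exponentially decaying gradient
and tends to constants $\Theta_\pm$ as $x\to\pm\infty$.

By (\ref{flow}), $F(1)=0$. So integration of (\ref{pde}) over $\Omega$ yields
\begin{equation}\label{rate}
HV(t)=\frac{v_0^2}{4\kappa}\int_\Omega f(T)\,dxdy
\ge\frac{a v_0^2}{4\kappa}\int_\Omega T(1-T)\,dxdy .
\end{equation}
In particular $V$ is non-negative and bounded on bounded time intervals.

\section{A lower bound in terms of first integrals}\label{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Measure lengths in units of $l$ and times in units of $\kappa/v_0^2$. Then
$\kappa=v_0=l=1$ and $\tau_0=\max[1,H+L]$. It suffices to bound the average of
$V$ over $[\varepsilon,\varepsilon+\tau]$ and let $\varepsilon\to0$. After a
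shift of time we may therefore assume that the decay of Section \ref{prelim}
holds on all of $[0,\tau]$. We omit $dxdy$ and write
\[
p=T(1-T),\qquad g=\frac{T^2}2-\frac{T^3}3,\qquad \varphi=1-2T+wp .
\]
Thus $\varphi$ is the derivative of $p+wg$ with respect to $T$.

Let $\bar w(x)$ be the mean of $w$ over $y\in[0,H]$, and set
\[
W(x,y)=\left(\int_{x_0}^x\bar w(x')\,dx',\
\int_0^y\big(w(x,y')-\bar w(x)\big)\,dy'\right).
\]
Then $\nabla\cdot W=w$, and $W_2=0$ for $y=0,H$. By (\ref{admissible}),
$|W_1|\le L$ and $|W_2|\le2\min(y,H-y)\le H$. Hence $|W|\le\tau_0$.

We multiply (\ref{pde}) by $\varphi$, integrate over $\Omega$, and take the
four terms in turn.

\emph{Time derivative.} We have
$\int_\Omega w\,(g|_t-g|_0)=-\int_\Omega W\cdot\nabla(g|_t-g|_0)$ and
$\nabla g=p\nabla T$. Therefore
\[
\int_\Omega\varphi\,T_t=M'(t),\qquad\text{where}\quad
M(t)=\int_\Omega p\,(1-W\cdot\nabla T).
\]

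\emph{Advection.} The function $p$ tends to $0$ at both ends of the strip,
while $g$ tends to $1/6$ on the left and to $0$ on the right. By (\ref{flux}),
\[
\int_\Omega\varphi\,u\cdot\nabla T
=\int_\Omega u\cdot\nabla p+\int_\Omega w\,u\cdot\nabla g=-\frac{HF(w)}6 .
\]

\emph{Diffusion.} Since $|w(1-2T)|\le1$ and $|\nabla w|\le1$,
\[
\int_\Omega\varphi\,\Delta T
=\int_\Omega\Big[\big(2-w(1-2T)\big)|\nabla T|^2-p\,\nabla w\cdot\nabla T\Big]
\ge\int_\Omega\big(|\nabla T|^2-p|\nabla T|\big).
\]

\emph{Reaction.} Since $1+\varphi=(1-T)(2+wT)\ge0$, we get from (\ref{rate})
that
\[
\frac14\int_\Omega\varphi f(T)\ge-HV .
\]

Together these give
\begin{equation}\label{key}
\frac{HF(w)}6\le M'+HV+\int_\Omega\big(p|\nabla T|-|\nabla T|^2\big).
\end{equation}

Now multiply (\ref{key}) by $\zeta^2$, where $\zeta(t)=\sin(\pi t/\tau)$, and
integrate over $[0,\tau]$. Put $\sigma=2\pi\tau_0/\tau$ and
$z=\zeta|\nabla T|$. Both $2|\zeta'|$ and $2|\zeta'||W|$ are at most $\sigma$,
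so
\[
\int_0^\tau\zeta^2M'\,dt=-2\int_0^\tau\zeta\zeta'M\,dt
\le\sigma\int_0^\tau\!\!\int_\Omega p\,(1+z)\,dt .
\]
Since $0\le\zeta\le1$ and $\int_0^\tau\zeta^2dt=\tau/2$, we obtain
\[
\frac{\tau HF(w)}{12}\le\tau H\langle V\rangle_\tau
+\int_0^\tau\!\!\int_\Omega\big[\sigma p+(1+\sigma)pz-z^2\big]\,dt .
\]
Completing the square and using $p\le1/4$, we have
\[
(1+\sigma)pz-z^2\le\frac{(1+\sigma)^2p^2}{4}\le\frac{(1+\sigma)^2}{16}\,p .
\]
Finally, $\int_\Omega p\le4HV/a$ by (\ref{rate}), and $a\le1$. Hence
\[
aF(w)\le\big[12+48\sigma+3(1+\sigma)^2\big]\langle V\rangle_\tau
\le180\left(1+\frac{\tau_0}\tau\right)^2\langle V\rangle_\tau .\qedhere
\]
\end{proof}

\section{Shear flows}\label{shear}

Let the flow be $(u(y),0)$, with $u$ of mean zero. Every Lipschitz function
$w(y)$ is a first integral. If $w$ has mean zero, the last condition in
(\ref{admissible}) holds with $L=0$. So in this section
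$\tau_0=\max[\kappa/v_0^2,H/v_0]$.

\begin{thm}\label{shearthm}
Let $I_j=[c_j-h_j,c_j+h_j]\subset[0,H]$ be intervals with disjoint interiors,
and suppose that $\epsilon_ju\ge0$ on $I_j$, where $\epsilon_j=\pm1$. Then for
$\tau\ge\tau_0$
\[
\langle V\rangle_\tau\ge\frac a{2880}\sum_j\left(1+\frac l{h_j}\right)^{-1}
\int_{c_j-h_j/2}^{c_j+h_j/2}|u(y)|\,\frac{dy}H .
\]
\end{thm}

\noindent\emph{Remark.} This contains \cite[Theorem 4]{CKOR}. The terms there
carry additional weights $c_\pm\le1$, and the factor
$(1+l^2/h_j^2)^{-1}\le2(1+l/h_j)^{-1}$. The first power of $l/h_j$ was obtained
in \cite{KR}, for solutions increasing in time and in the long time limit.

\begin{proof}
The function
\[
w_0(y)=\sum_j\epsilon_j\,\frac{(h_j-|y-c_j|)_+}{h_j+l}
\]
satisfies $|w_0|\le1$ and $|w_0'|\le1/l$, and vanishes at $y=0,H$. Moreover
$w_0u\ge0$ everywhere, and $|w_0|\ge\frac12(1+l/h_j)^{-1}$ on the middle half
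of $I_j$. Apply Theorem \ref{general} to $w=(w_0-\bar w_0)/2$, whose flux is
$F(w_0)/2$ because $F(1)=0$.
\end{proof}

We also recover \cite[Theorem 2]{CKOR}. The norms $\|u\|_1$ and $\|u\|_2$ below
are taken with respect to $dy/H$.

\begin{cor}
Let $u\not\equiv0$ and $h_u=\|u\|_1/\|u'\|_\infty$. Then for $\tau\ge\tau_0$
\[
\langle V\rangle_\tau\ge\frac a{720}\,
\frac{\|u\|_2^2}{\|u\|_\infty+l\|u'\|_\infty}
\ge\frac a{720}\left(1+\frac l{h_u}\right)^{-1}\frac{\|u\|_1^2}{\|u\|_\infty}.
\]
\end{cor}

\begin{proof}
Take $w=u/(\|u\|_\infty+l\|u'\|_\infty)$ in Theorem \ref{general}. The second
inequality follows from $\|u\|_2\ge\|u\|_1$ and
$\|u'\|_\infty\le\|u\|_\infty/h_u$.
\end{proof}

\noindent\emph{Remark.} Inequality (\ref{key}) is obtained at each fixed time.
It therefore holds for a bounded Lipschitz shear $u(y,t)$ with mean zero in
$y$, with a flux $F(w,t)$ that now depends on time. For such flows, and
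$w=w(y)$, the same proof gives (\ref{bound}) with $F(w)$ replaced by
$\frac2\tau\int_0^\tau\sin^2(\pi t/\tau)F(w,t)\,dt$.

\section{Percolating flows}\label{perc}

We recall the setting of \cite[Section 6]{CKOR}. The strip contains finitely
many tubes $D_j$ with disjoint interiors, each bounded by two streamlines.
Nothing beyond (\ref{flow}) is required of the flow outside them. On $D_j$
there are orthogonal $C^2$ coordinates
$(\rho,\theta)\in[c_j-h_j,c_j+h_j]\times\R$, with
\[
dx^2+dy^2=E_1^2\,d\rho^2+E_2^2\,d\theta^2 .
\]
The lines $\rho=\mathrm{const}$ are streamlines, and they join the two ends of
the strip: $x\to\pm\infty$ as $\theta\to\pm\infty$. Each tube is either forward
($j\in J_+$), meaning that $u\cdot\nabla\theta>0$ in $D_j$, or backward
($j\in J_-$), meaning that $u\cdot\nabla\theta<0$ in $D_j$.

In \cite{CKOR}, $E_1$ and $E_2$ are bounded above and below, and
$|\partial_\rho(E_2/E_1)|\le C/h_j$. Of these conditions we keep only
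\begin{equation}\label{metric}
E_1\ge1/K\quad\text{in every tube, for some }K\ge1 .
\end{equation}

The remaining hypothesis involves the kernel of \cite{CKOR}, which can be
written as
\[
G(h,\xi)=
\begin{cases}
h^2/4-\xi^2/2,& |\xi|\le h/2,\\
(h-|\xi|)^2/2,& h/2\le|\xi|\le h .
\end{cases}
\]
It vanishes at $\xi=\pm h$ and satisfies
\begin{equation}\label{kernel}
0\le G\le\frac{h^2}4,\qquad |\partial_\xi G|\le\frac h2,\qquad
G\ge\frac{h^2}8\quad\text{for }|\xi|\le\frac h2 .
\end{equation}
Let $w_j=G(h_j,\rho-c_j)/(h_j^2+l^2)$ in $D_j$ and $w_j=0$ elsewhere, and define
\[
\mu_\pm[x',x'']=\frac1H\int_{x'}^{x''}\!\int_0^H\sum_{j\in J_\pm}w_j\,dy\,dx .
\]
As $dxdy=E_1E_2\,d\rho\,d\theta$, these are the measures $\mu_\pm$ of
\cite{CKOR}. As in that paper, we suppose that there are a number $m_0>0$ and a
partition $(x_i)_{i\in\mathbb Z}$ of the real line such that
\begin{equation}\label{ratio}
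0<x_{i+1}-x_i\le L,\qquad
\mu_+[x_i,x_{i+1}]=m_0\,\mu_-[x_i,x_{i+1}]\qquad\text{for all }i .
\end{equation}
The following is the main theorem of \cite{CKOR}, with an explicit constant.

\begin{thm}\label{percthm}
Assume (\ref{metric}) and (\ref{ratio}), and let $m_+=1/(1+m_0)$ and
$m_-=1/(1+m_0^{-1})$. Then for every
$\tau\ge\max\left[\kappa/v_0^2,\,(H+L)/v_0\right]$
\begin{equation}\label{percbound}
\langle V\rangle_\tau\ge\frac a{1440K}\sum_\pm m_\pm\sum_{j\in J_\pm}
\left(1+\frac{l^2}{h_j^2}\right)^{-1}
\int_{c_j-h_j/2}^{c_j+h_j/2}|u|E_1\,\frac{d\rho}H .
\end{equation}
The integrals on the right do not depend on $\theta$.
\end{thm}

\begin{proof}
Each $w_j$ is continuous, vanishes outside $D_j$, and depends only on $\rho$
inside it. Since $|\nabla\rho|=1/E_1\le K$, the bounds (\ref{kernel}) give
\[
0\le w_j\le\frac14,\qquad
|\nabla w_j|\le\frac{Kh_j}{2(h_j^2+l^2)}\le\frac K{4l}.
\]
The tubes have disjoint interiors and $m_\pm\le1$, so
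\[
w=\frac4K\Big(m_+\sum_{j\in J_+}w_j-m_-\sum_{j\in J_-}w_j\Big)
\]
is a first integral with $|w|\le1$ and $|\nabla w|\le1/l$. As $m_-=m_0m_+$,
condition (\ref{ratio}) says that $w$ has integral zero over each rectangle
$[x_i,x_{i+1}]\times[0,H]$. Only one incomplete rectangle, of area at most
$LH$, therefore contributes to the integral in (\ref{admissible}). Thus
(\ref{admissible}) holds.

It remains to compute the flux. In $D_j$, $j\in J_\pm$, we have
$u\cdot\nabla=\pm|u|E_2^{-1}\partial_\theta$, and incompressibility reads
$\partial_\theta(|u|E_1)=0$. Use (\ref{flux}) with a smooth $\Theta(x)$ equal
to $0$ for $x\le0$ and to $1$ for $x\ge1$:
\[
HF(w_j)=\pm\int_{c_j-h_j}^{c_j+h_j}w_j|u|E_1
\left(\int_\R\partial_\theta\Theta\,d\theta\right)d\rho
=\pm\int_{c_j-h_j}^{c_j+h_j}w_j|u|E_1\,d\rho .
\]
So every tube contributes to $F(w)$ with a positive sign. By (\ref{kernel}),
$w_j\ge\frac18(1+l^2/h_j^2)^{-1}$ for $|\rho-c_j|\le h_j/2$. Hence $F(w)$ is at
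least $1/(2K)$ times the double sum in (\ref{percbound}), and Theorem
\ref{general} completes the proof.
\end{proof}

\noindent\emph{Remark.} Suppose that $u$ and a first integral $w_0$ are
$L$-periodic in $x$. Subtracting from $w_0$ its mean over a period does not
change the flux, and a positive multiple of the result satisfies
(\ref{admissible}). In the periodic case a single tube is therefore enough, and
the weights $m_\pm$ are not needed. Theorem \ref{general} then gives a finite
time version of the fact, known for front speeds from \cite{BHN,Z1}, that a
first integral with non-zero flux forces linear enhancement.

\end{document}
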